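\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bl}{\bullet}
\newcommand{\bs}{\backslash}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[An elementary proof of Morita's obstruction]
{An elementary proof of Morita's obstruction to compact Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we simplify the proof of Morita's cohomological obstruction
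to compact Clifford--Klein forms. The original proof combines Selberg's lemma,
a spectral sequence computation of the cohomological dimension of a
discontinuous group, and the splitting principle. We replace all three by
integration along the fibres of explicit forms, each built from one
left-invariant $1$-form. As a by-product, the ambient Lie group
need not be linear.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological obstructions to compact Clifford--Klein forms}

Let $H$ be a closed subgroup of a Lie group $G$. When a discrete subgroup
$\Gamma \subset G$ acts properly and freely on $G/H$, the quotient manifold
$\Gamma \bs G/H$ is called a Clifford--Klein form of $G/H$.
Which homogeneous spaces have a compact one is not known in general.

One way to prove nonexistence starts from the observation that an invariant
volume form on $G/H$ cannot become exact on a compact quotient. This approach
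goes back to Kobayashi--Ono \cite{KO90}, and was developed by Kobayashi
\cite{Kob89}, Benoist--Labourie \cite{BL92}, Morita \cite{Mor15},
\cite{Mor17} and Tholozan \cite{Tho15}. The criterion of \cite{Mor17}
excludes, among many other spaces, $\SO_0(p+1,q)/\SO_0(p,q)$ for $p \geq 1$
and $q$ odd, and $\SL(n,\R)/\SL(m,\R)$ for $n > m \geq 2$ and $m$ even.
Our purpose is to give a short and elementary proof of that criterion.

\subsection{Main result}

Lie algebras are denoted by the corresponding German letters, and $i$ stands
for the map on relative Lie algebra cohomology induced by an inclusion of
subalgebras. We prove the following:

\begin{thm}[Morita {\cite[Th.~1.1]{Mor17}} for connected linear $G$]
\label{thm:main}
Let $H$ be a connected closed subgroup of a Lie group $G$, and put
$N = \dim G/H$. Choose a maximal compact subgroup $K_H \subset H$ and a maximal
torus $T_H \subset K_H$. Denote by $I^\bl$ the graded ideal of
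$H^\bl(\g, \ft_H; \R)$ generated by the images of all the maps
\[
i : H^p(\g, \fc; \R) \to H^p(\g, \ft_H; \R)
\]
for which $C$ is a compact connected subgroup with $T_H \subset C \subset G$
and
\[
p > N + \dim K_H - \dim C.
\]
Suppose that $H^N(\g, \h; \R)$ is nonzero and that $i$ sends it into $I^N$.
Then no Clifford--Klein form of $G/H$ is compact.
\end{thm}

As in \cite{Mor17}, we show that on $\Gamma \bs G/T_H$ the ideal $I^\bl$
vanishes while the class of the volume form does not. The simplification lies
in how these two statements are obtained. The manifold $\Gamma \bs G/T_H$ has
no cohomology above degree $N + \dim K_H/T_H$, for an evident
homotopy-theoretic reason. We carry this bound directly from $T_H$ to $C$:
first one circle at a time up to a maximal torus of $C$, and then across the
flag manifold of $C$. Every step is the same fibre integral. The form used
for the flag manifold, taken for $K_H$ in place of $C$, also shows that the
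volume class survives.

\begin{rem}
The proof uses the right action of $C$ on $\Gamma \bs G$. It therefore leaves
open the question, raised in \cite{Mor17}, whether the theorem extends to
compact manifolds that are only locally modelled on $G/H$.
\end{rem}

\subsection{Relation with earlier work}

\begin{rem}
The closest arguments known to us are the following:
\begin{itemize}
\item \textbf{Morita \cite{Mor17}:}
Finite generation of $\Gamma$ and Selberg's lemma allow one to assume that
$\Gamma$ is torsion-free; this is where linearity is needed. Following
Kobayashi \cite[\S 5]{Kob89}, the cohomological dimension of $\Gamma$ is then
compared with those of $\Gamma \bs G/H$ and $\Gamma \bs G/C$, by means of
Poincar\'e duality with local coefficients and the Cartan--Leray spectral
sequence. The splitting principle is quoted to finish the proof.

\item \textbf{Tholozan \cite{Tho15}:}
A closely related obstruction, found independently, comes from integrating the
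volume form along the fibres of $\Gamma \bs G/K_H \to \Gamma \bs G/K$, where
$K$ is a maximal compact subgroup of $G$ and $\Gamma$ is torsion-free. The
argument rests on the Leray--Serre spectral sequence, used as in Kulkarni
\cite{Kul81} and Kobayashi \cite{Kob89}, and on Thom's realization theorem.

\item \textbf{Kassel--Morita--Tholozan \cite{KMT26}:}
For $G/H$ of reductive type, a compact quotient forces the normal sphere
bundle of $K/K_H$ in $G/H$ to be fibre-homotopically trivial. This is a
different criterion, and it recovers and extends the two families of examples
above.
\end{itemize}
Our proof involves no group cohomology, local coefficients, duality theorem or
spectral sequence, and $\Gamma$ is never replaced by a subgroup. Apart from
the calculus of differential forms, maximal tori and homotopy lifting, it
relies only on Facts~\ref{fact:max} and \ref{fact:contractible}, both of which
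are also used in \cite{Mor17}.
\end{rem}

\begin{rem}
The individual devices below are classical. Lemma~\ref{lem:degree} is a variant
of the formula for the top cohomological degree of the quotient by an almost
free action, usually derived from the Serre spectral sequence (see e.g.\
\cite[Lem.~2.2]{Zol17}). Its circle step is the Gysin sequence written out on
forms, and reduction to tori and circles is standard in the theory of
transformation groups. The $2$-form in Lemma~\ref{lem:form} is the
Kirillov--Kostant--Souriau form, extended to a bundle of coadjoint orbits by
the coupling construction of Sternberg and Weinstein (see \cite{GLS96}).
What we contribute is the observation that these devices suffice for
Theorem~\ref{thm:main}.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the notation and establishes two lemmas on
invariant forms. Theorem~\ref{thm:main} is deduced from them in
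Section~\ref{sec:proof}.

\section{Preliminaries for the proof of Theorem~\ref{thm:main}}
\label{sec:prelim}

Throughout this section, $G$ is a Lie group and $\Gamma$ is any subgroup
of $G$.

\subsection{Maximal compact subgroups and contractible fibres}

We quote two standard results.

\begin{fact}[Cartan--Malcev--Iwasawa, {\cite[Ch.~XV, Th.~3.1]{Hoc65}}]
\label{fact:max}
If $K_H$ is a maximal compact subgroup of a connected Lie group $H$, then
$K_H$ is connected and $H/K_H$ is diffeomorphic to a Euclidean space.
\end{fact}

\begin{fact}[{\cite[Cor.~3.2]{Dol63}}]
\label{fact:contractible}
The projection of a fibre bundle over a manifold is a homotopy equivalence
if the fibre is contractible.
\end{fact}

\subsection{Invariant forms and the homomorphism $\eta$}

Let $L$ be a connected closed subgroup of $G$. Recall that a form on $G$
descends to $G/L$ exactly when it is right $L$-invariant and is annihilated by
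contraction with $\fl$, and that $H^\bl(\g, \fl; \R)$ is the cohomology of the
complex $\Omega(G/L)^G$ of $G$-invariant forms. Write $H^\bl_\Gamma(G/L)$ for
the cohomology of $\Omega(G/L)^\Gamma$. The inclusion of the first complex in
the second induces an algebra homomorphism
\[
\eta : H^\bl(\g, \fl; \R) \to H^\bl_\Gamma(G/L).
\]
For a connected closed subgroup $L' \subset L$, the map $i$ is pull-back by the
projection $\pi : G/L' \to G/L$, so that
\begin{equation}\label{eq:natural}
\eta \circ i = \pi^\ast \circ \eta.
\end{equation}
If $\Gamma$ is discrete and acts properly and freely on $G/L$, then
$H^\bl_\Gamma(G/L)$ is the de Rham cohomology of $\Gamma \bs G/L$.
Nothing in this section requires that assumption.

\subsection{Integration along the fibres}

Let $S \subset C$ be compact connected subgroups of $G$, and put
$n = \dim C/S$. A $G$-invariant orientation of the fibres of
$\pi : G/S \to G/C$ defines the fibre integral
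$\pi_\ast : \Omega^{p+n}(G/S) \to \Omega^p(G/C)$ (\cite[Ch.~VII]{GHV72}).
It commutes with $d$ and with the action of $G$, and hence induces a map on
$H^\bl_\Gamma$. It also satisfies
\begin{equation}\label{eq:projection}
\pi_\ast(\pi^\ast a \wedge \sigma) = a \wedge \pi_\ast \sigma
\qquad (a \in \Omega(G/C), \ \sigma \in \Omega(G/S)).
\end{equation}
In particular, $\pi_\ast \pi^\ast = 0$ when $n > 0$.

\begin{lem}\label{lem:form}
Suppose that
\begin{enumerate}
\item[\textup{(a)}] $S$ is a maximal torus of $C$, or
\item[\textup{(b)}] $C$ is a torus and $n = 1$.
\end{enumerate}
Then, for a suitable $G$-invariant orientation of the fibres, there are
$G$-invariant forms $\sigma \in \Omega^n(G/S)$ and $e \in \Omega^{n+1}(G/C)$
with
\[
\pi_\ast \sigma = 1, \qquad d\sigma = \pi^\ast e.
\]
In case \textup{(a)}, one can take $e = 0$.
\end{lem}

\begin{proof}
Fix an $\Ad(C)$-invariant inner product on $\g$. Given $Y \in \fc$, regard
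$\theta = \langle Y, \cdot\, \rangle$ as a left-invariant $1$-form on $G$.
It is right-invariant under the centralizer of $Y$ in $C$, and
\begin{equation}\label{eq:dtheta}
d\theta(U, V) = -\langle Y, [U, V] \rangle = \langle [U, Y], V \rangle
\qquad (U \in \fc, \ V \in \g).
\end{equation}

(a) Take $Y \in \fs$ regular, so that its centralizer in $\fc$ is $\fs$.
By \eqref{eq:dtheta}, $d\theta$ descends to a closed $2$-form $\omega$ on $G/S$
that is nondegenerate on $\fc/\fs$. Thus $n$ is even; put
$\sigma = \omega^{n/2}$ and $e = 0$.

(b) Take $Y \in \fc$ nonzero and orthogonal to $\fs$. Then $\theta$ descends to
a $1$-form $\sigma$ on $G/S$ and, by \eqref{eq:dtheta}, $d\theta$ descends to
a $2$-form $e$ on $G/C$.

In either case $\sigma$ is $G$-invariant and nonzero on $\fc/\fs$, so it
restricts to a volume form on every fibre. Orient the fibres by it. The
function $\pi_\ast \sigma$ is then a positive constant, by which we divide
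$\sigma$ and $e$.
\end{proof}

\subsection{An upper bound for cohomological degrees}

\begin{lem}\label{lem:degree}
Let $C$ be a compact connected subgroup of $G$, let $T \subset C$ be a torus,
and let $D$ be an integer. If $H^p_\Gamma(G/T) = 0$ for all $p > D - \dim T$,
then $H^p_\Gamma(G/C) = 0$ for all $p > D - \dim C$.
\end{lem}

\begin{proof}
We use induction on $\dim C$, the case $C = T$ being trivial. If $C \neq T$,
there is a torus $S$ with $T \subset S \subsetneq C$ to which
Lemma~\ref{lem:form} applies. Indeed, if $C$ is not a torus, take a maximal
torus containing $T$; otherwise take the preimage of a subtorus of
codimension one in $C/T$. Let $n$, $\sigma$ and $e$ be as in that lemma.
The form $e$ is closed because $\pi^\ast e = d\sigma$ is.

Let $p$ be the largest degree with $H^p_\Gamma(G/C) \neq 0$; it exists since
$H^0_\Gamma(G/C) \neq 0$ and $G/C$ is finite-dimensional. Let $a$ represent a
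nonzero class of that degree. The closed form $a \wedge e$ has degree greater
than $p$, so $(-1)^p a \wedge e = db$ for some $b \in \Omega(G/C)^\Gamma$.
Hence
\[
z = \pi^\ast a \wedge \sigma - \pi^\ast b \in \Omega^{p+n}(G/S)^\Gamma
\]
is closed, and $\pi_\ast z = a$ by \eqref{eq:projection}. It follows that
$[z] \neq 0$ in $H^{p+n}_\Gamma(G/S)$. The induction hypothesis for $S$ gives
$p + n \leq D - \dim S$, that is, $p \leq D - \dim C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Assume that $M = \Gamma \bs G/H$ is a compact Clifford--Klein form, and put
$D = N + \dim K_H$. The spaces $G/K_H$ and $G/T_H$ map equivariantly to $G/H$,
so $\Gamma$ acts properly and freely on them. We obtain fibre bundles
\[
F = \Gamma \bs G/T_H \xrightarrow{\ \pi\ }
E = \Gamma \bs G/K_H \xrightarrow{\ \rho\ } M
\]
with fibres $K_H/T_H$ and $H/K_H$. By Facts~\ref{fact:max} and
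\ref{fact:contractible}, $\rho$ has a homotopy inverse $s : M \to E$, which we
may take to be smooth.

We first show that $\eta(I^\bl) = 0$. Lifting a homotopy from $\id_E$ to
$s \circ \rho$, we deform $\id_F$ into a map covering $s \circ \rho$. Such a
map factors through the total space of the pulled-back bundle $s^\ast F \to M$,
a manifold of dimension $D - \dim T_H$. Therefore
\[
H^p_\Gamma(G/T_H) = H^p(F; \R) = 0 \qquad (p > D - \dim T_H).
\]
By Lemma~\ref{lem:degree}, $H^p_\Gamma(G/C) = 0$ whenever $C \supset T_H$ is
compact and connected and $p > D - \dim C$. In view of \eqref{eq:natural}, the
algebra homomorphism $\eta$ annihilates the generators of $I^\bl$, and hence
all of $I^\bl$.

Next, since $H^N(\g, \h; \R) \neq 0$, there is a nonzero $G$-invariant $N$-form
$\Phi$ on $G/H$. It descends to a volume form on the compact manifold $M$, so
$\eta[\Phi] \neq 0$ by Stokes' theorem. As $\rho$ is a homotopy equivalence,
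the class $v = \rho^\ast \eta[\Phi] \in H^N_\Gamma(G/K_H)$ is nonzero too.
Lemma~\ref{lem:form}~(a), applied to $T_H \subset K_H$, provides a closed
invariant form $\sigma$ on $G/T_H$ with
\[
\pi_\ast(\pi^\ast v \wedge [\sigma]) = v \neq 0.
\]
Consequently $\eta(i[\Phi]) = \pi^\ast v \neq 0$. But $i[\Phi] \in I^N$ by
hypothesis, which contradicts $\eta(I^\bl) = 0$. \qed

\begin{thebibliography}{KMT26}

\bibitem[BL92]{BL92}
Y.~Benoist and F.~Labourie,
\emph{Sur les espaces homog\`enes mod\`eles de vari\'et\'es compactes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{76} (1992), 99--109.

\bibitem[Dol63]{Dol63}
A.~Dold,
\emph{Partitions of unity in the theory of fibrations},
Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem[GHV72]{GHV72}
W.~Greub, S.~Halperin and R.~Vanstone,
\emph{Connections, curvature, and cohomology, Vol.~I},
Academic Press, 1972.

\bibitem[GLS96]{GLS96}
V.~Guillemin, E.~Lerman and S.~Sternberg,
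\emph{Symplectic fibrations and multiplicity diagrams},
Cambridge University Press, 1996.

\bibitem[Hoc65]{Hoc65}
G.~Hochschild,
\emph{The structure of Lie groups},
Holden-Day, 1965.

\bibitem[KMT26]{KMT26}
F.~Kassel, Y.~Morita and N.~Tholozan,
\emph{Compact quotients of homogeneous spaces and homotopy theory of sphere
bundles},
arXiv:2601.05857.

\bibitem[Kob89]{Kob89}
T.~Kobayashi,
\emph{Proper action on a homogeneous space of reductive type},
Math. Ann. \textbf{285} (1989), 249--263.

\bibitem[KO90]{KO90}
T.~Kobayashi and K.~Ono,
\emph{Note on Hirzebruch's proportionality principle},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 71--87.

\bibitem[Kul81]{Kul81}
R.~S.~Kulkarni,
\emph{Proper actions and pseudo-Riemannian space forms},
Adv. in Math. \textbf{40} (1981), 10--51.

\bibitem[Mor15]{Mor15}
Y.~Morita,
\emph{A topological necessary condition for the existence of compact
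Clifford--Klein forms},
J. Differential Geom. \textbf{100} (2015), 533--545.

\bibitem[Mor17]{Mor17}
Y.~Morita,
\emph{A cohomological obstruction to the existence of compact Clifford--Klein
forms},
Selecta Math. (N.S.) \textbf{23} (2017), 1931--1953; arXiv:1601.07359.

\bibitem[Tho15]{Tho15}
N.~Tholozan,
\emph{Volume and non-existence of compact Clifford--Klein forms},
arXiv:1511.09448.

\bibitem[Zol17]{Zol17}
L.~Zoller,
\emph{New bounds on the toral rank with application to cohomologically
symplectic spaces},
arXiv:1711.02901.

\end{thebibliography}

\end{document}
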